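\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand\bA{{\mathbb A}}
\newcommand\bC{{\mathbb C}}
\newcommand\bG{{\mathbb G}}
\newcommand\bP{{\mathbb P}}
\newcommand\bZ{{\mathbb Z}}
\newcommand\cC{{\mathcal C}}
\newcommand\cK{{\mathcal K}}
\newcommand\cO{{\mathcal O}}
\newcommand\cU{{\mathcal U}}
\newcommand\fa{\mathfrak{a}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\fs{\mathfrak{s}}
\newcommand\fu{\mathfrak{u}}
\newcommand\fz{\mathfrak{z}}
\newcommand\fgl{\mathfrak{gl}}
\newcommand\fsl{\mathfrak{sl}}
\newcommand\fso{\mathfrak{so}}
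\newcommand\fsp{\mathfrak{sp}}
\newcommand\A{{\rm A}}
\newcommand\Q{{\rm Q}}
\newcommand\ad{{\rm ad}}
\newcommand\GL{{\rm GL}}
\newcommand\SL{{\rm SL}}
\newcommand\Gr{{\rm Gr}}
\newcommand\IG{{\rm IG}}
\newcommand\LG{{\rm LG}}
\newcommand\OG{{\rm OG}}
\newcommand\taub{\overline{\tau}}
\newcommand{\scal}[1]{\langle #1 \rangle}

\title{Minimal rational curves on complete\\ symmetric varieties: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brion, Kim and Perrin determined the families of minimal rational curves on
complete symmetric varieties, and their varieties of minimal rational tangents.
We give a short proof of their theorem which does not use the classification of
symmetric spaces. We also show that one case must be added to the statement,
in restricted type $\A_1$ when the group is not semisimple.
\end{abstract}

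\section{Introduction}

Let $X$ be a smooth complex projective variety. A component $\cK$ of the space
of rational curves on $X$ is a \emph{family of minimal rational curves} if its
members through a general point $x$ form a non-empty projective variety $\cK_x$,
possibly reducible. Tangent directions define a rational map
$\tau_x : \cK_x \dashrightarrow \bP(T_xX)$, whose closed image $\cC_x$ is the
\emph{variety of minimal rational tangents}.

These families were determined by Chen, Fu and Hwang \cite{CFH} for toric
varieties, by Brion and Fu \cite{BF} for wonderful group compactifications, and
by Brion, Kim and Perrin \cite{BKP} for all complete symmetric varieties. Our
purpose is to give a short proof of the last result.

\medskip

Fix a connected reductive group $G$, an involution $\sigma$ of $G$, and an open
subgroup $H$ of $G^\sigma$. Write $\fg = \fh \oplus \fp$ with
$\fp = \fg^{-\sigma}$. Let $\fz$ be the center of $\fg$, and let
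$\fg_i = \fh_i \oplus \fp_i$ $(1 \leq i \leq n)$ be the minimal $\sigma$-stable
ideals of $[\fg,\fg]$. Then
\[ \fp = \fp_0 \oplus \fp_1 \oplus \cdots \oplus \fp_n,
\qquad \fp_0 = \fp \cap \fz . \]
Let $N \subset G$ be the preimage of $G_\ad^\sigma$, that is, the normalizer of
$\fh$. The wonderful compactification \cite{DP} of $G/N$ is a product
$X_\ad = X_1 \times \cdots \times X_n$ of \emph{indecomposable factors}, and
each $X_i$ has an irreducible restricted root system $R_i$. A \emph{complete
symmetric variety} is a smooth projective $G$-variety $X$, with open orbit
$G \cdot x = G/H$ and boundary $\partial X$, such that $G/H \to G/N$ extends to
a morphism $\pi = (\pi_1,\ldots,\pi_n) : X \to X_\ad$. We put $x_i = \pi_i(x)$,
and identify $T_xX$ with $\fp$ and $T_{x_i}X_i$ with $\fp_i$.

\begin{theorem}\label{thm:main}
Let $\cK$ be a family of minimal rational curves on a complete symmetric variety
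$X$, and let $C \in \cK_x$. Then $\cK_x$ is smooth and
$\tau_x : \cK_x \to \cC_x$ is an isomorphism. If $\pi$ contracts $C$, then
$\cC_x$ is a linear subspace of $\bP(\fp_0)$. Otherwise the following hold.
\begin{enumerate}
\item Exactly one $\pi_i$ does not contract $C$. It maps $C$ isomorphically onto
a curve $D \subset X_i$.
\item $1 \leq \partial X \cdot C \leq \partial X_i \cdot D \leq 2$, and
$\partial X_i \cdot D = 2$ if and only if $R_i$ has type $\A_r$ for some $r$.
\item If $\partial X \cdot C = 1$, then $\cK_x = H \cdot C \simeq H \cdot D$,
and $\cC_x$ is a closed $H$-orbit in $\bP(\fp_i)$.
\item If $\partial X \cdot C = 2$, then $\cK_x$ is irreducible, and there is an
equivariant birational morphism $X_i \to \bP(V)$ with $V$ a simple $\fg$-module.
\begin{enumerate}
\item For $r \geq 2$, $\cK_x$ is isomorphic to the closed $G$-orbit in $\bP(V)$.
It has a unique closed $H$-orbit, which is a prime divisor isomorphic to the
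closed $H$-orbit in $\bP(\fp_i)$.
\item For $r = 1$, either $\cC_x = \bP(\fp_i)$, or $\cC_x$ is a smooth quadric
hypersurface in $\bP(\bC\zeta \oplus \fp_i)$ for some non-zero
$\zeta \in \fp_0$.
\end{enumerate}
\end{enumerate}
\end{theorem}

The closed orbits in $\bP(\fp_i)$ and $\bP(V)$ are orbits of highest weight
vectors, and are listed in the Appendix.

Theorem \ref{thm:main} is the main result of \cite{BKP} (Theorem 5.1 there),
with one correction. Part (5)(a) of that statement allows only the first
alternative in (4)(b). This is right when $\fp_0 = 0$, for instance when $G$ is
semisimple. In general the quadric does occur, see Example \ref{ex:quadric}.
(All references are to the arXiv text of \cite{BKP}, which we have not compared
with the journal version.)

We also recover the results of \cite[Section 4]{BKP} on the wonderful case. The
notation and terminology are explained in Subsection \ref{subsec:ss}.

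\begin{theorem}\label{thm:wonderful}
Let $X = X_\ad$ be indecomposable. Then $X$ has two families of minimal rational
curves if it is exceptional, and one otherwise. For each of them,
\[ Z_\alpha \cdot C = \scal{\alpha,\theta^\vee} \quad (\alpha \in \Delta),
\qquad
\dim \cK_x = \frac12 \sum_{\alpha > 0} m_\alpha \scal{\alpha,\theta^\vee}
+ \partial X \cdot C - 2 . \]
The variety $\cK_x$ has two components if $X$ is Hermitian, non-exceptional and
not of restricted type $\A_1$. It is irreducible in all other cases.
\end{theorem}

We keep the starting point of \cite{BF} and \cite{BKP}: by Borel's fixed point
theorem $\cK_x$ contains a \emph{highest weight curve}, and one compares the
dimension of its $H$-orbit with that of $\cK_x$. Three things make the proof
short.
\begin{itemize}
\item An identity between two M\"obius transformations gives the equation of a
highest weight curve in the big cell of $X_i$, and its log anticanonical degree
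is the degree of a monomial (Proposition \ref{prop:curve}). This replaces the
study of colors, curve classes, nilpotent orbits and contact structures in
\cite[Sections 4.1--4.4 and 6.1]{BKP}.
\item In type $\A_r$, the geometry of $X_i \to \bP(V)$ is read off from the
weights of $V$ (Proposition \ref{prop:A}). In \cite[Section 4.5]{BKP} it is
obtained case by case.
\item When $\partial X \cdot C = 2$, a general curve of $\cK_x$ is the closure of
a one-parameter subgroup of a torus. This identifies $\cC_x$ and shows that
$\tau_x$ is birational, without the theorem of Hwang and Mok \cite{HM}.
\end{itemize}

Several other ingredients are known, and are reproved here. The $\fsl_2$-triple
of the highest restricted root is classical, see \cite{Kostant}, and is also used
in \cite[Section 4.3]{BKP}. Lemma \ref{lem:triple}(2) is a case of
\cite[Proposition 5]{KRa} combined with a count made in \cite[Section 4.3]{BKP}.
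The analysis of the weights of $V$ appears, for real groups, in the work of
Kor\'anyi and Ricci \cite[Theorem 11.1]{KRi}. The use of lines meeting the closed
orbit of $\bP(V)$ goes back to \cite{BF}. Proposition \ref{prop:toric} amounts to
the toric theorem of \cite{CFH}, and the finiteness argument in Proposition
\ref{prop:red} is the standard one, see \cite{Kebekus}. Minimal rational curves
arising from one-parameter subgroups occur in \cite{BF}. They are also the
subject of a paper of Hwang and Li \cite{HL}, which we were not able to consult.

\section{Rational curves and symmetric spaces}

In this section we state the general results that we quote, and then construct
the highest weight curves and compute their degrees.

\subsection{Pointed rational curves}\label{subsec:rc}

Let $X$ be a complete symmetric variety. A \emph{pointed curve} is a morphism
$\gamma : \bP^1 \to X$, birational onto its image $C$ and with $\gamma(0) = x$,
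taken up to automorphisms of $(\bP^1,0)$. Since $\fg$ spans $T_xX$, the bundle
$\gamma^*T_X$ is globally generated. So pointed curves form a smooth scheme
$M(X)$, of dimension $-K_X \cdot C - 2$ at $\gamma$
\cite[Sections II.1--II.3]{Kollar}.

Let $\cK$ be a component of the normalized space of rational curves, with
universal $\bP^1$-bundle $\cU \to \cK$. The fiber $\cU_x$ of the evaluation
$\cU \to X$ is a union of components of $M(X)$, and each pointed curve lies in
just one $\cU_x$. The group $H$ permutes the components of $\cU_x$ transitively,
because $G \times^H \cU_x$ is open in the irreducible variety $\cU$.

The map $\cU_x \to \cK_x$ is finite, with fibers $\gamma^{-1}(x)$. Hence $\cK$ is
a family of minimal rational curves if and only if $\cU_x$ is non-empty and
projective. This holds when $\cK$ contains a pointed curve of least degree. If
every $\gamma^{-1}(x)$ is a single reduced point, then $\cU_x \simeq \cK_x$.
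Finally, the members of $\cK$ are numerically equivalent, so a morphism to a
projective variety contracts all of them or none.

\subsection{Symmetric spaces and their compactifications}\label{subsec:ss}

Let $S \subset G$ be a maximal torus among those on which $\sigma$ acts by
inversion, and let $\fa \subset \fp$ be its Lie algebra. We use four standard
facts.

\begin{enumerate}
\item[(S1)] \emph{Restricted roots} \cite[Section 26]{Timashev}. The group $H$ is
reductive, $G/H$ is affine, and the torus $S \cdot x = S/(S \cap H)$ is closed in
$G/H$. The centralizer of $\fa$ in $\fp$ is $\fa$. The non-zero weights of $\fa$
in $\fg_i$ form an irreducible, possibly non-reduced, root system $R_i$ in
$(\fa \cap \fg_i)^*$, whose Weyl group is induced by elements of $H^0$. Write
$\fg_\alpha$ for the weight spaces, $m_\alpha = \dim \fg_\alpha$, and
$\fu^\pm = \bigoplus_{\alpha > 0} \fg_{\pm\alpha}$. Then
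$\fg = \fh \oplus \fa \oplus \fu^\pm$.

\item[(S2)] \emph{The big cell} \cite[Sections 2 and 3]{DP}. Let $\Delta$ be the
basis of $R_i$, and $U = \exp(\fu^+ \cap \fg_i)$. There is an open immersion
$U \times \bA^\Delta \to X_i$ whose image meets every $G$-orbit, and which sends
$(u,(\alpha(a)^2)_{\alpha \in \Delta})$ to $ua \cdot x_i$ for $a \in S$. The
components $Z_\alpha$ of $\partial X_i$ are given in this chart by the vanishing
of the coordinates $z_\alpha$.

\item[(S3)] \emph{Log homogeneity} \cite[Section 2]{BB}. The boundary
$\partial X$ is a divisor with normal crossings, and the vector fields from $\fg$
generate $T_X(-\log \partial X)$.

\item[(S4)] \emph{The Cartan--Helgason theorem}
\cite[Chapter V, Section 4]{Helgason}. Suppose that $\fg$ is semisimple, and that
$\lambda \in \fa^*$ satisfies $\scal{\lambda,\alpha^\vee} \in 2\bZ_{\geq 0}$ for
all $\alpha > 0$. Then there is a simple $\fg$-module $V$ with highest
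$\fa$-weight $\lambda$, such that the weight space $V_\lambda$ and the space of
invariants $V^\fh$ are lines.
\end{enumerate}

We write $\theta$ for the highest root of $R_i$, and $(\, ,\, )$ for the Killing
form of $\fg_i$. As $\theta$ is a longest root,
$|\scal{\alpha,\theta^\vee}| \leq 1$ for every root $\alpha \neq \pm\theta$.
The next lemma is classical.

\begin{lemma}\label{lem:isotropy}
Let $i \geq 1$. Either the $\fh$-module $\fp_i$ is simple, or it is the sum of
two simple modules $\fp_i^\pm$, on which a central element $c$ of $\fh_i$ acts by
$\pm 1$.
\end{lemma}

\begin{proof}
Let $\fq \subset \fp_i$ be a submodule, with orthogonal
$\fq^\perp \subset \fp_i$. Then $[\fq,\fq^\perp] \subset \fh_i$ is orthogonal to
$\fh_i$, hence zero. So if $\fq \neq 0$ is non-degenerate, then $\fq + [\fq,\fq]$
is a $\sigma$-stable ideal, and $\fq = \fp_i$. If $\fp_i$ is not simple, its
simple submodules are therefore isotropic, and hence abelian. Choose two of them,
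$\fp_i^\pm$, which are not orthogonal. Their sum is non-degenerate, so it is
$\fp_i$. Now $\fp_i^- \oplus \fh_i \oplus \fp_i^+$ is a $\bZ$-grading of $\fg_i$,
and the corresponding derivation is inner.
\end{proof}

In the second case $X_i$ is called \emph{Hermitian}. It is \emph{exceptional} if
moreover no element of $N$ exchanges $\fp_i^+$ and $\fp_i^-$.

\subsection{Highest weight vectors}

Fix $i \geq 1$. An element of $\fp \cap [\fg_\theta,\fg_{-\theta}]$ centralizes
$\fa$, so it lies in $\fa \cap \fg_i$, and it is orthogonal there to
$\ker \theta$. Thus
\begin{equation}\label{eq:line}
\fp \cap [\fg_\theta,\fg_{-\theta}] \subset \bC\theta^\vee .
\end{equation}
The quadratic form $E \mapsto (E,\sigma E)$ on $\fg_\theta$ is non-degenerate,
and $([E,\sigma E],\theta^\vee) = 2(E,\sigma E)$. So by \eqref{eq:line} we can
choose $E \in \fg_\theta$ such that $F = \sigma E$ satisfies
$[E,F] = \theta^\vee$. The subalgebra $\fs = \scal{E,\theta^\vee,F}$ contains a
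second $\fsl_2$-triple
\[ e = \tfrac12(\theta^\vee - E + F), \qquad h = E + F, \qquad
f = \tfrac12(\theta^\vee + E - F), \]
with $e,f \in \fp_i$ and $h \in \fh_i$. We call these triples $(e,h,f)$, and their
$H^0$-conjugates, the \emph{$\theta$-triples} of $\fg_i$. Replacing $E$ with $-E$
shows that $(f,-h,e)$ is also a $\theta$-triple. Since $h$ is conjugate to
$\theta^\vee$ in $\fs$, the eigenspaces $\fg(k) = \fh(k) \oplus \fp(k)$ of
$\ad\, h$ vanish for $|k| > 2$.

Fix a maximal torus and a Borel subgroup $T_H \subset B_H \subset H^0$.

\begin{lemma}\label{lem:triple}
\begin{enumerate}
\item $\fp(2) = \bC e$ and $\fp(-2) = \bC f$.
\item $\dim H \cdot [e] + 1 = \dim\, [\fh,e]
= \frac12 \sum_{\alpha > 0} m_\alpha \scal{\alpha,\theta^\vee}$.
\item Every $B_H$-stable line of $\fp$ which is not in $\fp_0$ equals $\bC e$ for
some $\theta$-triple with $h \in {\rm Lie}(T_H)$.
\end{enumerate}
\end{lemma}

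\begin{proof}
(1) Any $\xi \in \fp(2)$ is killed by $\ad\, e$, so there is a unique map of
$\fs$-modules $\varphi : \fs \to \fg$ with $\varphi(e) = \xi$. By uniqueness it
commutes with $\sigma$. The vector $\varphi(E)$ has weight $2$ for $\theta^\vee$,
so it lies in $\fg_\theta$. By \eqref{eq:line},
$\varphi(\theta^\vee) = [\varphi(E),F]$ is a multiple of $\theta^\vee$. Hence
$\varphi$ is a multiple of the inclusion, and $\xi \in \bC e$. The same applies
to $(f,-h,e)$.

(2) The first equality holds because $e \in [\fh,e]$. The maps
$\ad\, e : \fh_i \to \fp_i$ and $\ad\, e : \fp_i \to \fh_i$ are transposes up to
sign, so they have the same rank. The sum of these ranks is
$\dim \fg(1) + 2\dim \fg(2) = \sum_{\alpha>0} m_\alpha \scal{\alpha,\theta^\vee}$.

(3) By (1), each of $e$ and $f$ lies in a simple summand of $\fp_i$. In the
Hermitian case these summands differ, as $[e,f] \neq 0$. So every simple summand
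of $\fp_1 \oplus \cdots \oplus \fp_n$ contains the vector $e$ of a
$\theta$-triple. In particular these summands are non-trivial. They are pairwise
non-isomorphic, by Lemma \ref{lem:isotropy} and because $[\fh_i,\fp_j] = 0$ for
$i \neq j$. Our line is thus the highest weight line of one of them. Conjugate the
corresponding triple under $H^0$ so that $h \in {\rm Lie}(T_H)$ is dominant. Then
$\fp(2) = \bC e$ is $B_H$-stable, so it is that line.
\end{proof}

\subsection{Highest weight curves}

For a $\theta$-triple of $\fg_i$, the \emph{highest weight curve}
$C_e \subset X$ is the closure of $\exp(\bC e) \cdot x$. It is contracted by
$\pi_j$ for $j \neq i$, and we put $D_e = \pi_i(C_e)$. Both curves have tangent
direction $[e]$ at the base point and are determined by $[e]$. Therefore
\begin{equation}\label{eq:orbits}
H \cdot C_e \simeq H \cdot D_e \simeq H \cdot [e] .
\end{equation}

\begin{proposition}\label{prop:curve}
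\begin{enumerate}
\item The map $t \mapsto \exp(te) \cdot x_i$ extends to a closed immersion
$\bP^1 \to X_i$, and $Z_\alpha \cdot D_e = \scal{\alpha,\theta^\vee}$ for
$\alpha \in \Delta$.
\item $\partial X_i \cdot D_e$ equals $2$ if $R_i$ has type $\A_r$, and $1$
otherwise.
\item The dimension of $M(X)$ at $C_e$ is
$\dim H \cdot [e] + \partial X \cdot C_e - 1$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We may assume that the triple comes from $E \in \fg_\theta$. Integrate
$(E,\theta^\vee,F)$ to a homomorphism $\SL_2 \to G$, so that $e$ corresponds to
$\frac12 \left(\begin{smallmatrix} 1 & -1 \\ 1 & -1 \end{smallmatrix}\right)$.
Let $\SL_2$ act on ordered pairs of points of $\bP^1$. The stabilizer of the pair
$(1,-1)$ is $\exp(\bC h)$, which fixes $x_i$. Put $s = 1/(1-t)$. Then $\exp(te)$
and the affine map $w \mapsto sw + 1 - s$ both send $(1,-1)$ to $(1,1-2s)$. Hence
\[ \exp(te) \cdot x_i = \exp((1-s)E)\, \theta^\vee(\sqrt{s}) \cdot x_i . \]
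In the chart (S2), our curve is therefore
\[ s \longmapsto \Big( \exp((1-s)E),\
\big(s^{\scal{\alpha,\theta^\vee}}\big)_{\alpha \in \Delta} \Big). \]
At $s = 0$, that is $t = \infty$, this map is an immersion and meets $Z_\alpha$
with multiplicity $\scal{\alpha,\theta^\vee}$. These multiplicities are not all
zero. For $t \neq \infty$ it is the orbit map of a non-trivial $\bG_a$-orbit in
the open orbit, hence an embedding.

(2) The sum of the simple roots is a root. Its pairing with $\theta^\vee$ is
positive, and it is $1$ unless this root is $\theta$. That happens exactly in
type $\A_r$.

(3) Let $\gamma(t) = \exp(te) \cdot x$, and identify $T_{\gamma(t)}X$ with $\fp$
by means of $\exp(te)$. The vector field of $\xi \in \fg$ becomes the
$\fp$-component of $\exp(-t\, \ad\, e)\xi$. By Lemma \ref{lem:triple}(1) we have
$\fp = \bC f \oplus \fp'$, where $\fp' = \bigoplus_{k > -2} \fp(k)$. The fields
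are thus
\[ f - t^2 e \quad (\xi = f), \qquad \xi \quad (\xi \in \fp'), \qquad
-t[e,\xi] \quad (\xi \in \fh). \]
By (S3), their determinants generate $\gamma^*\cO(-K_X - \partial X)$, so one of
them does not vanish at $t = \infty$. The degree of this line bundle is therefore
the largest degree in $t$ of such a determinant. All fields but the first have
values in $\fp'$, and $e \in \fp'$. So a non-zero determinant is a monomial, whose
degree is the number of fields taken from $\fh$. The maximum is $\dim\, [\fh,e]$.
Hence $-K_X \cdot C_e - 2 = \dim\,[\fh,e] + \partial X \cdot C_e - 2$, and Lemma
\ref{lem:triple}(2) concludes.
\end{proof}

\begin{lemma}\label{lem:fixed}
A $B_H$-fixed point of $M(X)$ is either contracted by $\pi$, or a highest weight
curve.
\end{lemma}

\begin{proof}
Let $\gamma$ be the fixed point. The group $B_H$ acts on the normalization
$\bP^1$ of its image, fixing $0$. Choose a coordinate $t$ on which $T_H$ acts by a
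character $\chi$. The $H$-equivariant map $\fp \to G/H$,
$\xi \mapsto \exp(\xi) \cdot x$, is biholomorphic near $0$. So for small $t$,
\[ \gamma(t) = \exp\Big( \sum_{j \geq k} t^j \xi_j \Big) \cdot x,
\qquad \xi_j \in \fp, \quad \xi_k \neq 0, \quad k \geq 1 . \]
By equivariance, $\xi_j$ has $T_H$-weight $j\chi$, and $\bC\xi_k$ is
$B_H$-stable.

If $\chi = 0$, then $B_H$ acts trivially on $\bP^1$, as it is generated by the
conjugates of $T_H$. So all $\xi_j$ lie in $\fp^{B_H} = \fp_0$, and $\pi$
contracts $\gamma$. If $\chi \neq 0$, then $\bC\xi_k = \bC e$ as in Lemma
\ref{lem:triple}(3). For $j > k$ we get $\xi_j \in \fp(2j/k) = 0$, so the image of
$\gamma$ is $C_e$.
\end{proof}

\section{Complete symmetric varieties}

In this section $\cK$ is a family of minimal rational curves on a complete
symmetric variety $X$. We settle the case where $\pi$ contracts its members, and
otherwise compare $X$ with one factor of $X_\ad$.

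\subsection{Contracted families}

\begin{proposition}\label{prop:toric}
If $\pi$ contracts the curves of $\cK$, then $\tau_x$ is an isomorphism from
$\cK_x$ onto a linear subspace of $\bP(\fp_0)$.
\end{proposition}

\begin{proof}
Over $G/N$ the map $\pi$ is a homogeneous fibration. Its fiber through $x$ is
therefore smooth, with dense orbit $N \cdot x$. As ${\rm Lie}(N) = \fz + \fh$,
the component $X_0$ of this fiber through $x$ is a smooth projective toric
variety, with tangent space $\fp_0$ at $x$, and $H$ acts trivially on it. So $H$
acts trivially on $\cU_x$, which is thus a single component of $M(X_0)$.

List the primitive ray generators $\nu_1,\ldots,\nu_k$ of the fan of $X_0$, each
repeated as many times as the intersection number of its divisor with a curve of
$\cU_x$. Then $\sum \nu_j = 0$ and $\dim \cU_x = k-2$. If $\gamma \in \cU_x$ meets
these divisors at $t = 1/a_j$, where $a_j \in \bC$, then comparing the divisors of
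characters gives
\[ \gamma(t) = \prod_j \nu_j(1 - a_jt) \cdot x . \]
The $a_j$ are not all equal, and reparametrization changes them by a common affine
transformation. We obtain an injective morphism from $\cU_x$ to
$\bP(\bC^k/\bC)/\Gamma$, where $\bC$ is the diagonal and $\Gamma$ is the group of
permutations preserving the list $(\nu_j)$. It is surjective, since $\cU_x$ is
projective of dimension $k-2$.

Take for $a$ the $j$-th basis vector of $\bC^k$. Then $\gamma(\infty)$ lies on the
divisors of all $\nu_l$ with $l \neq j$. So any $k-1$ of the $\nu_l$ generate a
cone of the fan. All $k$ of them do not, as their sum is zero. Hence they are
distinct, $\Gamma$ is trivial, and $\nu_1,\ldots,\nu_{k-1}$ are part of a lattice
basis. Normalizing $a_k = 0$, we see that $\gamma^{-1}(x)$ is the reduced point
$0$. Thus $\cK_x \simeq \cU_x \simeq \bP(\bC^k/\bC)$, and $\tau_x$ is the linear
embedding $[a] \mapsto [\sum a_j\nu_j]$.
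\end{proof}

\subsection{Non-contracted families}

\begin{proposition}\label{prop:red}
Assume that $\pi$ does not contract the curves of $\cK$. Then assertions (1) and
(2) of Theorem \ref{thm:main} hold, and $\cK_x$ is smooth. Its $B_H$-fixed points
are highest weight curves $C_e$ with $e \in \fp_i$, and it has pure dimension
\begin{equation}\label{eq:dim}
\dim \cK_x = \dim H \cdot [e] + \partial X \cdot C - 1 .
\end{equation}
Moreover $\tau_x$ is a finite morphism to $\bP(\fp_0 \oplus \fp_i)$, and its
composition with the projection to $\bP(\fp_i)$ is a finite morphism $\taub$.
\end{proposition}

\begin{proof}
By Borel's theorem $\cU_x$ has $B_H$-fixed points, and by Lemma \ref{lem:fixed}
they are curves $C_e$. They all belong to the same index $i$, namely the only one
for which $\pi_i$ does not contract the curves of $\cK$.

The set of $\gamma \in \cU_x$ such that $\pi_i \circ \gamma$ is not a closed
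immersion is closed and $B_H$-stable. It has no fixed point by Proposition
\ref{prop:curve}(1), so it is empty. This proves Theorem \ref{thm:main}(1). It
also shows that $\cK_x \simeq \cU_x$ is smooth, and that $\tau_x$ and $\taub$ are
morphisms. Since $H$ permutes the components transitively, Proposition
\ref{prop:curve}(3) gives \eqref{eq:dim}.

Suppose that $\taub$ is constant on a complete curve in $\cK_x$. Over the
normalization of this curve, the universal family is a ruled surface with a
section $\Sigma$ lying over $x$. The surface has two-dimensional image in $X$ and
$\Sigma$ is contracted, so $\Sigma^2 < 0$ by the Hodge index theorem. But the
differential of the map to $X_i$ identifies each fiber of the normal bundle of
$\Sigma$ with one fixed line of $\fp_i$, so $\Sigma^2 = 0$. Hence $\taub$ is
finite, and so is $\tau_x$.

Finally $\taub$ factors through the morphism $\cK_x \to M(X_i)$ induced by
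$\pi_i$, which therefore has finite fibers. Proposition \ref{prop:curve}(3),
applied to $X$ and to $X_i$, yields
$\partial X \cdot C_e \leq \partial X_i \cdot D_e$. Also
$\partial X \cdot C_e \geq 1$, because $G/H$ is affine. Together with Proposition
\ref{prop:curve}(2), this proves Theorem \ref{thm:main}(2).
\end{proof}

\section{Wonderful symmetric varieties of restricted type $\A_r$}

By \eqref{eq:dim}, the only families which are not homogeneous under $H$ lie over
a factor $X_i$ of type $\A_r$. In this section we map such a factor to a
projective space.

\begin{proposition}\label{prop:A}
Assume that $R_i$ has type $\A_r$. There is a simple $\fg$-module $V$, equal to
$\bC \oplus \fp_i$ as an $\fh$-module, whose closed $G$-orbit $Y \subset \bP(V)$
has dimension $\dim H \cdot [e] + 1$, with the following properties.
\begin{enumerate}
\item There is an equivariant birational morphism $\phi : X_i \to \bP(V)$ sending
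$x_i$ to $[1:0]$, with differential the identity of $\fp_i$. It maps $D_e$
isomorphically onto a line. It maps into $Y$ a boundary divisor which meets
$D_e$.
\item For some non-zero $\omega \in \fa \cap \fg_i$, the orbit
$H^0 \cdot [1:\omega]$ is dense in $Y$, and $\exp(\bC\omega) \cdot [1:0]$ is dense
in the line joining $[1:0]$ and $[1:\omega]$.
\item If $r = 1$, then $Y$ is a smooth quadric hypersurface. If $r \geq 2$, the
projection $p : Y \to \bP(\fp_i)$ from $[1:0]$ is a closed immersion.
\item $X_i$ is not exceptional, and it is not Hermitian if $r \geq 2$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $\fg = \fg_i$ and that $G$ is simply connected. Write the roots
as $\epsilon_j - \epsilon_k$ $(0 \leq j \neq k \leq r)$, with
$\sum \epsilon_j = 0$. The simple roots are
$\alpha_j = \epsilon_{j-1} - \epsilon_j$, and $\theta = \epsilon_0 - \epsilon_r$.
The Weyl group $W$ permutes the $\epsilon_j$, so all roots have the same
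multiplicity $m$. Let $V$ be given by (S4) for $\lambda = 2\epsilon_0$, and let
$V^\fh = \bC v$.

\smallskip
\emph{The weights of $V$.} The only dominant weight below $2\epsilon_0$ is
$\epsilon_0 + \epsilon_1 = 2\epsilon_0 - \alpha_1$. Its weight space is
$\fg_{-\alpha_1} V_{2\epsilon_0}$, because $V_{2\epsilon_0}$ generates $V$ under
$\fu^-$. By $W$-symmetry, $V$ is the sum of the lines $V_{2\epsilon_j}$ and of the
spaces $V_{\epsilon_j + \epsilon_k}$ $(j < k)$, each of dimension at most $m$.
Hence
\begin{equation}\label{eq:bound}
\dim V \leq r + 1 + m \binom{r+1}{2} = 1 + \dim \fp_i .
\end{equation}

\emph{The vector $v$.} Let $y_j$ be the component of $v$ in $V_{2\epsilon_j}$.
Since $v$ generates $V$ under $\fa \oplus \fu^-$, we have $y_0 \neq 0$. By
$W$-symmetry, all $y_j$ are non-zero. For $j \neq k$, choose $a_{jk} \in S$ on
which every root has value $\pm 1$, and $\epsilon_k - \epsilon_j$ has value $-1$.
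Its square is central, so $a_{jk} \in N$, and $a_{jk}$ preserves $\bC v$. It acts
by opposite scalars on $V_{2\epsilon_j}$ and $V_{\epsilon_j + \epsilon_k}$.
Therefore
\[ v = y_0 + \cdots + y_r . \]
As $hv = 0$ and $\theta^\vee v \neq 0$, the vector $ev$ is non-zero. It has weight
$2$ for $h$, so $ev \notin \bC v$. By Lemma \ref{lem:triple}(3), the $\fh$-linear
map $\fp_i \to V/\bC v$, $\xi \mapsto \xi v$, is thus injective. So
\eqref{eq:bound} is an equality, and $(t,\xi) \mapsto tv + \xi v$ identifies
$\bC \oplus \fp_i$ with $V$.

The closed orbit $Y$ contains all $[y_j]$, and
$\fg y_0 = \bC y_0 \oplus \bigoplus_{k \geq 1} V_{\epsilon_0 + \epsilon_k}$. So
$\dim Y = rm$, which is $\dim H \cdot [e] + 1$ by Lemma \ref{lem:triple}(2).

\smallskip
(1) The stabilizer of $[v]$ contains $N$ and has Lie algebra $\fh$, so it is $N$.
This gives an open immersion $\phi : G/N \to \bP(V)$. In the chart (S2), with
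$z_j = z_{\alpha_j}$, it reads
\begin{equation}\label{eq:phi}
\phi(u,z) = u \cdot [\, y_r + z_r y_{r-1} + z_r z_{r-1} y_{r-2} + \cdots
+ z_r \cdots z_1 y_0 \,].
\end{equation}
So $\phi$ is regular on the chart, and on $X_i$ by equivariance. It maps
$Z_{\alpha_r}$ into $Y$, and
$Z_{\alpha_r} \cdot D_e = \scal{\alpha_r,\theta^\vee} > 0$. The eigenvalues of $h$
on $V$ are those of $\theta^\vee$, hence at most $2$. So $e^2v = 0$, and
$\exp(te)v = v + t\,ev$ parametrizes a line.

(2) Define $\omega$ by $2\epsilon_0(\omega) = r$ and $2\epsilon_j(\omega) = -1$
for $j \geq 1$. Then $v + \omega v = (r+1)y_0$, so $[1:\omega] = [y_0]$. Its
$H^0$-orbit is dense in $Y$, because $\fg = \fh \oplus \fa \oplus \fu^+$. The
orbit $\exp(\bC\omega) \cdot [v]$ consists of the points
$[ty_0 + y_1 + \cdots + y_r]$ with $t \neq 0$.

(3) If $r = 1$, then $Y$ is a hypersurface. By (2) it lies in the smooth quadric
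$\{ [t:\xi] \mid (\xi,\xi) = t^2(\omega,\omega) \}$, so they are equal. Let
$r \geq 2$. The group $\exp(\fu^-)$ fixes $[y_r]$, and its orbit through $[y_0]$
is dense in $Y$. So the $G$-orbit of $([y_0],[y_r])$ is dense in $Y \times Y$. It
contains $([y_{r-1}],[y_r])$, by $W$-symmetry. By \eqref{eq:phi}, the line through
these two points lies in the closed $G$-stable set $\phi(Z_{\alpha_{r-1}})$. This
set thus contains all secant and tangent lines of $Y$. It does not contain $[v]$,
whose orbit is open.

(4) The element $a_{0r} \in N$ sends $E$ to $-E$ and $F$ to $-F$, so it exchanges
$e$ and $f$. Hence $X_i$ is not exceptional. If $X_i$ is Hermitian, an element of
$\exp(\bC c)$ acts by $-1$ on $\fp_i$, so $\omega$ is conjugate to $-\omega$. The
extreme eigenvalues of $\omega$ on $V$ are $r$ and $-1$, whence $r = 1$.
\end{proof}

\section{Minimal rational curves on complete symmetric varieties}

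We now prove the two theorems of the introduction, and show that the quadric in
Theorem \ref{thm:main}(4)(b) occurs.

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:toric} and \ref{prop:red}, we may assume that $\cK_x$
contains a $B_H$-fixed curve $C_e$ with $e \in \fp_i$. It remains to prove (3),
(4), and that $\tau_x$ is an isomorphism.

Suppose that $\partial X \cdot C = 1$. The orbit $H \cdot C_e$ is closed, and has
the dimension of $\cK_x$ by \eqref{eq:orbits} and \eqref{eq:dim}. As $H$ permutes
the components transitively, $\cK_x = H \cdot C_e$. All assertions now follow
from \eqref{eq:orbits}.

Suppose that $\partial X \cdot C = 2$. Then $R_i$ has type $\A_r$, and we use
Proposition \ref{prop:A}.

\smallskip
\emph{Step 1: $\cK_x$ is irreducible and $\taub(\cK_x) = p(Y)$.} Every curve of
$\cK_x$ is numerically equivalent to $C_e$. By Proposition \ref{prop:A}(1), its
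image in $\bP(V)$ is thus a line through $[1:0]$ which meets $Y$. So
$\taub(\cK_x) \subset p(Y)$. Since $\taub$ is finite and $\cK_x$ has pure
dimension $\dim Y$, each component of $\cK_x$ maps onto $p(Y)$. Its fiber over
$[e]$ contains a $B_H$-fixed point, which can only be $C_e$. So the smooth variety
$\cK_x$ is connected.

\smallskip
\emph{Step 2: a curve $C' \in \taub^{-1}([\omega])$ is determined by
$\tau_x(C')$.} By Proposition \ref{prop:A}(2), the curve $\pi(C') \cap G/N$ lies
in the closed torus $S \cdot \pi(x)$. The preimage of this torus in $G/H$ is
smooth of pure dimension $\dim S$, so the closed torus $S \cdot x$ is one of its
connected components. Hence $C' \cap G/H \subset S \cdot x$. Now $C' \cap G/H$ is
$\bP^1$ minus at most two points, and a torus contains no affine line. So
$C' \cap G/H \simeq \bG_m$, with $x$ corresponding to $1$. A morphism of tori
which preserves the identity is a homomorphism. Thus $C' \cap G/H$ is a subtorus
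of $S \cdot x$, and it is determined by its tangent line.

\smallskip
\emph{Step 3: conclusion.} By Step 1 such a curve $C'$ exists. Write
$\tau_x(C') = [\zeta + \omega]$ with $\zeta \in \fp_0$, and consider the finite
$H^0$-equivariant morphism
\[ \iota : Y \longrightarrow \bP(\fp_0 \oplus \fp_i), \qquad
[t:\xi] \longmapsto [t\zeta + \xi]. \]
Its image is the closure of $H^0 \cdot [\zeta + \omega]$, so it lies in $\cC_x$.
It equals $\cC_x$, which is irreducible of dimension $\dim Y$. By Step 2,
$\tau_x$ is bijective over the dense orbit $H^0 \cdot [\zeta + \omega]$, and hence
birational.

If $\zeta \neq 0$, then $\iota$ is induced by a linear isomorphism
$V \simeq \bC\zeta \oplus \fp_i$, so $\cC_x \simeq Y$. For $r = 1$ this is the
quadric. If $\zeta = 0$, then $\cC_x = p(Y)$, which is isomorphic to $Y$ for
$r \geq 2$ and equal to $\bP(\fp_i)$ for $r = 1$. In all cases $\cC_x$ is smooth.
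So the finite birational morphism $\tau_x$ is an isomorphism.

Finally let $r \geq 2$. Then $\fp_i$ is simple by Proposition \ref{prop:A}(4), so
$C_e$ is the only $B_H$-fixed point of $\cK_x$. Hence
$H \cdot C_e = H^0 \cdot C_e$ is the only closed orbit. It is irreducible, and it
has codimension $1$ by \eqref{eq:orbits} and \eqref{eq:dim}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wonderful}]
Take $G$ adjoint and $H = N$. There is at least one family of minimal rational
curves, and each component of $\cK_x$ contains a $B_H$-fixed curve $C_e$. So the
two formulas follow from Proposition \ref{prop:curve} and Lemma
\ref{lem:triple}(2).

If $X$ is not Hermitian, there is only one $B_H$-fixed curve. So $\cK$ is unique
and $\cK_x$ is irreducible.

If $X$ is Hermitian there are two, and their $H^0$-orbits $\cO^\pm$ are tangent
to $\fp^\pm$. In the non-exceptional case $N$ exchanges $\cO^+$ and $\cO^-$, so
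$\cK$ is unique. By Theorem \ref{thm:main} and Proposition \ref{prop:A}(4),
$\cK_x$ is irreducible in type $\A_1$ and equals $\cO^+ \sqcup \cO^-$ otherwise.
In the exceptional case the type is not $\A_r$, so $\cK_x$ is $\cO^+$ or $\cO^-$.
Both occur. Indeed, a Chevalley involution of $\fg$ sending $c$ to $-c$ commutes
with $\sigma$ and exchanges $\fp^\pm$. It induces an automorphism of $X$ which
fixes $x$ and exchanges $\cO^\pm$.
\end{proof}

\begin{remark}
This proof shows that every $D_e$ is a minimal rational curve on $X_i$. So in
Theorem \ref{thm:main}, the curves $D$ all lie in one family of minimal rational
curves on $X_i$.
\end{remark}

\begin{example}\label{ex:quadric}
Let $G = \GL_2 \times \GL_2$, with $\sigma$ exchanging the factors, so that
$G/H = \GL_2$. Then $X_\ad = \bP(\fgl_2) = \bP^3$ has restricted type $\A_1$, and
$\bP(\fp_1) = \bP^2$. The map $g \mapsto [1 : g : \det g]$ embeds $\GL_2$
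equivariantly as an open subset of the smooth quadric
\[ Q = \{ [a : g : b] \mid \det g = ab \} \subset
\bP(\bC \oplus \fgl_2 \oplus \bC). \]
The base scheme of the projection $Q \dashrightarrow \bP(\fgl_2)$ consists of the
two reduced points $[1:0:0]$ and $[0:0:1]$. Blowing them up gives a complete
symmetric variety $X$.

The lines of $Q$ through $x = [1:I:1]$ are
$t \mapsto [1 : I + tA : 1 + t\, {\rm tr}(A)]$, where $A$ has rank one. They all
avoid the two points. So the general lines of $Q$ give a family of minimal
rational curves on $X$. It is not contracted by $\pi$, and
$\partial X \cdot C = 2$ since the boundary of $Q$ is defined by $ab = 0$. But
$\cK_x \simeq \bP^1 \times \bP^1$, and $\taub : \cK_x \to \bP^2$ is a double
cover.
\end{example}

\section{Appendix}

Nothing above depends on this appendix, which translates Theorem \ref{thm:main}
into Cartan's list. The isotropy modules in Table \ref{table} are read from the
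Kac diagrams \cite[Section 26.5]{Timashev}, and $H^0 \cdot [e]$ is the orbit of
the highest weight line, embedded in the projectivization of the module shown.
The orbit $N \cdot D_e \simeq N \cdot [e]$ consists of two copies of it in the
Hermitian non-exceptional cases (marked n), and of one copy in the exceptional
cases (marked e) and the non-Hermitian ones. We write $\Q_k$ for the smooth
quadric of dimension $k$, and $\IG$, $\LG$, $\OG$ for the symplectic, Lagrangian
and orthogonal Grassmannians, taking one component of $\OG(k,2k)$.

In restricted type $\A_r$ with $r \geq 2$, the pairs $(V,Y)$ are
\[ \begin{array}{ll}
({\rm End}(\bC^{r+1}),\ \bP^r \times \bP^r) & \text{for the group } \SL_{r+1},\\
(S^2\bC^{r+1},\ \bP^r) & \text{in type A I},\\
(\Lambda^2\bC^{2r+2},\ \Gr(2,2r+2)) & \text{in type A II},\\
(\bC^{27},\ E_6/P_1) & \text{in type E IV}.
\end{array} \]
In restricted type $\A_1$ we have $(\fg_i,\fh_i) \simeq (\fso_{b+1},\fso_b)$ with
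$b \geq 2$, and $(V,Y) = (\bC^{b+1},\Q_{b-1})$.

\begin{table}[ht]
\centering\small
$\begin{array}{|l|l|l|l|c|}
\hline
\text{Type} & \fg_i,\ \fh_i & \fp_i \text{ or } \fp_i^+ & H^0 \cdot [e] & \\
\hline
\text{Group} & \fh_i \oplus \fh_i,\ \fh_i & \fh_i & \text{adjoint variety} & \\
\text{A I} & \fsl_a,\ \fso_a \ (a \geq 3) & S^2_0\bC^a & \Q_{a-2} & \\
\text{A II} & \fsl_{2a},\ \fsp_{2a} \ (a \geq 2) & \Lambda^2_0\bC^{2a}
 & \IG(2,2a) & \\
\text{A III} & \fsl_{a+b},\ \fs(\fgl_a \oplus \fgl_b)
 & \bC^a \otimes (\bC^b)^* & \bP^{a-1} \times \bP^{b-1}
 & \text{n if $a = b$, else e} \\
\text{BD I} & \fso_{a+b},\ \fso_a \oplus \fso_b \ (a,b \geq 3)
 & \bC^a \otimes \bC^b & \Q_{a-2} \times \Q_{b-2} & \\
\text{BD I} & \fso_{b+2},\ \fso_2 \oplus \fso_b \ (b \geq 3) & \bC^b
 & \Q_{b-2} & \text{n} \\
\text{BD II} & \fso_{b+1},\ \fso_b \ (b \geq 3) & \bC^b & \Q_{b-2} & \\
\text{C I} & \fsp_{2a},\ \fgl_a & S^2\bC^a & \bP^{a-1} & \text{n} \\
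\text{C II} & \fsp_{2a+2b},\ \fsp_{2a} \oplus \fsp_{2b}
 & \bC^{2a} \otimes \bC^{2b} & \bP^{2a-1} \times \bP^{2b-1} & \\
\text{D III} & \fso_{2a},\ \fgl_a \ (a \geq 3) & \Lambda^2\bC^a & \Gr(2,a)
 & \text{n if $a$ even, else e} \\
\text{E I} & E_6,\ C_4 & \Lambda^4_0\bC^8 & \LG(4,8) & \\
\text{E II} & E_6,\ A_5 \times A_1 & \Lambda^3\bC^6 \otimes \bC^2
 & \Gr(3,6) \times \bP^1 & \\
\text{E III} & E_6,\ D_5 \times \bC & \bC^{16} & \OG(5,10) & \text{e} \\
\text{E IV} & E_6,\ F_4 & \bC^{26} & F_4/P_4 & \\
\text{E V} & E_7,\ A_7 & \Lambda^4\bC^8 & \Gr(4,8) & \\
\text{E VI} & E_7,\ D_6 \times A_1 & \bC^{32} \otimes \bC^2
 & \OG(6,12) \times \bP^1 & \\
\text{E VII} & E_7,\ E_6 \times \bC & \bC^{27} & E_6/P_1 & \text{n} \\
\text{E VIII} & E_8,\ D_8 & \bC^{128} & \OG(8,16) & \\
\text{E IX} & E_8,\ E_7 \times A_1 & \bC^{56} \otimes \bC^2
 & E_7/P_7 \times \bP^1 & \\
\text{F I} & F_4,\ C_3 \times A_1 & \Lambda^3_0\bC^6 \otimes \bC^2
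 & \LG(3,6) \times \bP^1 & \\
\text{F II} & F_4,\ B_4 & \bC^{16} & \OG(4,9) & \\
\text{G} & G_2,\ A_1 \times A_1 & \bC^2 \otimes S^3\bC^2
 & \bP^1 \times \bP^1 & \\
\hline
\end{array}$
\caption{\label{table} Isotropy modules and their closed orbits.}
\end{table}

\end{document}
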